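\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
\newtheorem{conv}[Theorem]{Convention}
\newtheorem{rem}[Theorem]{Remark}
\newtheorem{exmp}[Theorem]{Example}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Finite subtrees, transporters and the membership problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kapovich, Weidmann and Myasnikov on
membership, induced splittings and subgroup presentations in fundamental
groups of graphs of groups. Folding sequences and the saturation of automata
are replaced by one test, performed on a finite subtree of the Bass--Serre
tree. The argument also works under weaker hypotheses.
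\end{abstract}

\maketitle

\section{Introduction}

Since the work of Stallings~\cite{Sta} on free groups, the usual way to study
a finitely generated subgroup of a group acting on a tree has been to write
down a crude model of the subgroup and fold it until it is correct. Bestvina
and Feighn~\cite{BF} and Dunwoody~\cite{Du} developed this method for graphs
of groups, and Kapovich, Weidmann and Myasnikov~\cite{KWM} made it
algorithmic.

Their motivation was the \emph{uniform membership problem} for a finitely
generated group $G$: given a finite set $S\subseteq G$ and an element
$g\in G$, decide whether $g\in\langle S\rangle$. By results of Mihailova,
solvability of this problem passes to free products~\cite{Mi1} but fails for
the direct product of two free groups of rank two~\cite{Mi2}. That direct
product splits as a graph of free groups, so a positive result for graphs of
groups has to restrict the edge groups. The main theorem of~\cite{KWM} is the
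following.

\begin{Theorem}[{\cite[Theorem~1.1]{KWM}}]\label{A}
Let $G=\pi_1(\mathbb A,v_0)$, where $\mathbb A$ is a finite connected graph of
groups. Assume that the edge groups are polycyclic-by-finite, and that each
vertex group is polycyclic-by-finite or locally quasiconvex word-hyperbolic.
Then $G$ has solvable uniform membership problem. Furthermore, from a finite
set $S\subseteq G$ one can compute the induced splitting of
$U=\langle S\rangle$ and a finite presentation of $U$.
\end{Theorem}

Here the \emph{induced splitting} is the graph of groups obtained from the
action of $U$ on the smallest invariant subtree of the Bass--Serre tree $X$
that contains the base vertex. Theorem~\ref{A} covers, for instance, coherent
right-angled Artin groups and finitely generated coherent solvable groups.
In~\cite{KWM} it is derived from two general theorems about \emph{benign}
graphs of groups, which have since been applied to $3$-manifold
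groups~\cite{FW} and to effective coherence~\cite{BM}.

The original proof uses three auxiliary moves and six folding moves, all of
which must be shown to preserve the subgroup, and then a separate induction to
read an element in the folded object. Lohrey and Steinberg~\cite{LS} found a
simpler proof of the membership statement. They saturate an automaton for the
coset $Ug^{-1}$ under two rules, prove that the saturation stops, and finish
by an induction based on the normal form theorem. Their argument does not
produce the induced splitting or a presentation.

Our aim is to obtain all three conclusions from one observation. Fix a finite
subtree $K\subseteq X$. A finite set $F\subseteq U$ acts partially on the
vertices of $K$, and we may compose these partial maps. Call $F$
\emph{complete} if, whenever an element of $U$ carries one edge of $K$ to
another and is such a composite at one end of the edge, it is also such a
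composite at the other end. Complete sets exist, for an immediate reason,
when edge stabilizers are finitely generated (Proposition~\ref{exist}). A
complete set accounts for \emph{every} element of $U$ that takes a vertex of
$K$ into $K$ (Proposition~\ref{key}). So it is enough to search for a complete
set. This yields the orbits and stabilizers of $U$, and Theorem~\ref{A} can be
read off from them. There are no moves, no invariant to maintain and no
induction on normal forms. The price is an unbounded search, and we make no
claim about running time.

We also recover the two general theorems of~\cite{KWM}, with less assumed. For
the splitting and the presentation we need no membership algorithm in the edge
groups (Theorem~\ref{split}). For the membership problem in $G$, an algorithm
for a single vertex group or edge group suffices (Theorem~\ref{member}).

Several ingredients come from earlier work. Completeness plays the role of
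foldedness in~\cite{KWM} and of stability under the second saturation rule
in~\cite{LS}, and the systematic use of cosets is taken from~\cite{LS}. The
graph in the proof of Proposition~\ref{key} is a simplicial version of the
space that Gaboriau and Levitt~\cite{GL} and Levitt and Paulin~\cite{LP} build
from partial isometries of a finite tree. That proof ends with the principle,
familiar from~\cite{Serre,Sta}, that a locally injective map from a connected
graph to a tree is injective. The non-effective consequence of Section~3, that
finite generation passes from the group and the edge stabilizers to the vertex
stabilizers, is classical; see~\cite{HW}. The contribution of this note is to
use the construction as a checkable certificate.

\section{Graphs of groups, trees and transporters}

The Bass--Serre theory recalled here can be found
in~\cite[Chapter~I, \S5]{Serre}.

\begin{conv}[Notation]
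Edges of graphs are oriented. An edge $e$ has origin $o(e)$, terminus $t(e)$
and reverse $\bar e$. Throughout, $\mathbb A$ is a finite connected graph of
groups with vertex groups $A_v$, edge groups $A_e=A_{\bar e}$, and
monomorphisms $\alpha_e\colon A_e\to A_{o(e)}$ and
$\omega_e=\alpha_{\bar e}$. We put $C_e=\alpha_e(A_e)$.

An \emph{$\mathbb A$-path} is a product $a_0e_1a_1\cdots e_na_n$, where
$e_1,\dots,e_n$ is an edge path and each $a_i$ lies in the group of the
corresponding vertex. Paths are taken modulo the relations of the vertex
groups and the relations $e\,\omega_e(c)\,\bar e=\alpha_e(c)$ for $c\in A_e$.
A path is \emph{reduced} if it contains no left-hand side of this last form.
The closed paths at $v_0$ form the group $G=\pi_1(\mathbb A,v_0)$.
\end{conv}

The group $G$ acts without inversions on the \emph{Bass--Serre tree} $X$. The
vertices of $X$ are the cosets $\gamma A_v$, where $\gamma$ is a path from
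$v_0$ to $v$, and the base vertex is $x_0=A_{v_0}$. For a vertex
$x=\gamma A_v$ we have:

\begin{enumerate}
\item[(X1)] The map $a\mapsto\gamma a\gamma^{-1}$ is an isomorphism from $A_v$
onto the stabilizer $G_x$.
\item[(X2)] The edges with origin $x$ correspond bijectively and
$A_v$-equivariantly to the pairs $(e,aC_e)$ with $o(e)=v$ and $a\in A_v$. The
edge $(e,aC_e)$ ends at $\gamma aeA_{t(e)}$.
\item[(X3)] If $a_0e_1\cdots e_na_n$ is a reduced form of
$\gamma^{-1}\gamma'$, then the geodesic from $x$ to the vertex $\gamma'A_{v'}$
has length $n$, and its vertices after $x$ are
$\gamma a_0e_1\cdots a_{i-1}e_iA_{t(e_i)}$ for $1\le i\le n$.
\end{enumerate}

\begin{defn}[Transporter]
Let $U\le G$, and let $x,y$ be two vertices or two edges of $X$. Their
\emph{transporter} in $U$ is
\[
U(x,y)=\{u\in U\mid x=uy\}.
\]
It is either empty or a right coset of the stabilizer $U_x=U(x,x)$.
\end{defn}

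\begin{defn}[Induced splitting]\label{induced}
Let $X_U$ be the smallest $U$-invariant subtree of $X$ containing $x_0$, and
let $B=U\backslash X_U$. Choose a maximal tree $T\subseteq B$ and a lift of
$T$ to $X_U$ through $x_0$. Write $\tilde b$ for the lift of a vertex $b$.
From each pair of mutually reverse edges of $B$ select one edge $d$, say from
$b$ to $b'$. Choose a lift $\tilde d$ with origin $\tilde b$ and an element
$g_d\in U(t(\tilde d),\tilde b')$. For $d$ in $T$, use the lift already chosen
and $g_d=1$.

The \emph{induced splitting} of $U$ is the graph of groups on $B$ with vertex
groups $U_{\tilde b}$, edge groups $U_{\tilde d}$, and boundary maps
$\alpha_d(u)=u$ and $\omega_d(u)=g_d^{-1}ug_d$.
\end{defn}

By the structure theorem \cite[I.5.4, Theorem~13]{Serre}, $U$ is the
fundamental group of this graph of groups. That is, $U$ is the free product of
the groups $U_{\tilde b}$ and the free group on the symbols $g_d$, modulo the
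relations
\begin{equation}\label{pres}
g_d=1\quad(d\text{ in }T),\qquad
g_d\,\omega_d(u)\,g_d^{-1}=\alpha_d(u)\quad(u\in U_{\tilde d}).
\end{equation}

\begin{conv}[Algorithms]\label{alg}
As in~\cite{KWM}, the graph of groups $\mathbb A$ is fixed, its groups have
recursive presentations on finite generating sets, and its boundary maps are
given on generators. Elements of $G$ and vertices of $X$ are specified by
paths, and edges of $X$ by their endpoints. If an element $g$ does lie in
$\langle Z\rangle$ for a given finite set $Z$, then enumerating words in $Z$
and consequences of the relations will confirm this and will express $g$ in
terms of $Z$. We call this a \emph{search}.

Suppose that a set $P$ is empty or a right coset of a finitely generated
subgroup. To \emph{compute} $P$ is to decide whether it is empty and, if it is
not, to find a finite set $Z$ and an element $c$ with $P=\langle Z\rangle c$.
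A \emph{presentation} of a subgroup always comes with the elements that its
generators represent.
\end{conv}

In a \emph{labelled graph} each edge carries an element of a group, and the
reverse edge carries the inverse. The label of a path is the product of the
labels of its edges, from left to right.

\begin{Lemma}\label{paths}
Given a finite labelled graph and two vertices $p,q$, one can compute the set
of labels of paths from $p$ to $q$.
\end{Lemma}

\begin{proof}
If there is no such path, the set is empty. Otherwise it is $Hc$, where $c$ is
the label of one such path and $H$ is the group of labels of closed paths
at~$p$. A maximal tree in the component of $p$ gives generators for the
fundamental group of that component, and their labels generate $H$.
\end{proof}

\section{Complete sets}

In this section $U\le G$ is generated by a finite set $S$, and $K$ is a finite
subtree of $X$ containing $x_0$ and $sx_0$ for all $s\in S$. Nothing is used
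about $X$ except that it is a tree on which $U$ acts.

Let $F$ be a finite set with $S\subseteq F\subseteq U$. Form a finite labelled
graph $\Gamma_F$ on the vertex set $VK$ by drawing an edge labelled $f$ from
$fp$ to $p$ whenever $f\in F$ and both $p$ and $fp$ lie in $K$. Let $F(p,q)$
be the set of labels of paths from $p$ to $q$ in $\Gamma_F$. Then
$F(p,q)\subseteq U(p,q)$, and
\begin{equation}\label{groupoid}
1\in F(p,p),\qquad F(p,q)^{-1}=F(q,p),\qquad F(p,q)F(q,r)\subseteq F(p,r).
\end{equation}

\begin{defn}[Complete set]
For edges $\eps,\eps'$ of $K$ put
\[
F(\eps,\eps')=F(o(\eps),o(\eps'))\cap U(\eps,\eps').
\]
The set $F$ is \emph{complete} if $F(\eps,\eps')=F(\bar\eps,\bar\eps')$ for
all edges $\eps,\eps'$ of $K$.
\end{defn}

\begin{Proposition}\label{exist}
If $U_\eps$ is finitely generated for every edge $\eps$ of $K$, then there is
a finite set $F_0\subseteq U$ such that every finite $F$ with
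$F_0\subseteq F\subseteq U$ is complete.
\end{Proposition}

\begin{proof}
Let $F_0$ consist of $S$, a finite generating set of each $U_\eps$, and one
element of each nonempty $U(\eps,\eps')$, where $\eps,\eps'$ range over the
edges of $K$. In $\Gamma_F$ the generators of $U_\eps$ label loops at
$o(\eps)$, and the chosen element of $U(\eps,\eps')$ labels an edge from
$o(\eps)$ to $o(\eps')$. Hence $F(\eps,\eps')=U(\eps,\eps')$ for all
$\eps,\eps'$. Since $U(\eps,\eps')=U(\bar\eps,\bar\eps')$, the set $F$ is
complete.
\end{proof}

\begin{Proposition}\label{key}
If $F$ is complete, then $F(p,q)=U(p,q)$ for all vertices $p,q$ of $K$.
Consequently $F(\eps,\eps')=U(\eps,\eps')$ for all edges $\eps,\eps'$ of $K$.
\end{Proposition}

\begin{proof}
On $U\times VK$ declare $(u,p)\sim(w,q)$ if $u^{-1}w\in F(p,q)$. This is an
equivalence relation by~\eqref{groupoid}. Let $Y$ be the simple graph whose
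vertices are the classes $[u,p]$, with $[u,p]$ joined to $[u,q]$ whenever $p$
and $q$ are adjacent in $K$. The formula $\pi[u,p]=up$ defines a map
$\pi\colon Y\to X$ that takes edges to edges.

\emph{The graph $Y$ is connected.} For each $u$ the vertices $[u,p]$ form a
connected copy of $K$. For $s\in S$ we have $s\in F(sx_0,x_0)$, so
$[u,sx_0]=[us,x_0]$ and the copies indexed by $u$ and $us$ meet. As $S$
generates $U$, connectedness follows.

\emph{The map $\pi$ is locally injective.} Two neighbours of a vertex of $Y$
can be written as $[u,q]$ and $[w,q']$, where $[u,p]=[w,p']$ and
$\eps=(p,q)$, $\eps'=(p',q')$ are edges of $K$. Suppose that $uq=wq'$. Then
$u^{-1}w$ lies in $F(p,p')$ and carries $\eps'$ to $\eps$. Therefore
\[
u^{-1}w\in F(\eps,\eps')=F(\bar\eps,\bar\eps')\subseteq F(q,q'),
\]
which says that $[u,q]=[w,q']$.

Thus a shortest path between two distinct vertices of $Y$ is mapped to a path
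without backtracking in the tree $X$, and so $\pi$ is injective. If
$g\in U(p,q)$, then $\pi[1,p]=\pi[g,q]$. Hence $[1,p]=[g,q]$, that is,
$g\in F(p,q)$.
\end{proof}

\begin{exmp}
Let $G=\langle a,t\mid t^{-1}at=a^2\rangle$ and $S=\{a^2,t\}$. For $K$ take
the edge $\eps$ from $x_0$ to $tx_0$, whose stabilizer is $\langle a\rangle$.
If $F=S$, then $F(\eps,\eps)=\langle a^2\rangle$, whereas
$F(\bar\eps,\bar\eps)$ contains $ta^2t^{-1}=a$. So $S$ is not complete. For
$F=S\cup\{a\}$ both sets equal $\langle a\rangle$, and $F$ is complete.
\end{exmp}

\section{Computing transporters and induced splittings}

\begin{defn}\label{hyp}
We consider two conditions on $\mathbb A$.
\begin{enumerate}
\item[(N)] All subgroups of the edge groups are finitely generated.
\item[(I)] For each edge $e$ there is an algorithm that takes a finite set
$Z\subseteq A_{o(e)}$ and an element $a\in A_{o(e)}$ and computes
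$\langle Z\rangle\cap C_ea$.
\end{enumerate}
\end{defn}

\begin{rem}
A benign graph of groups \cite[Definition~5.6]{KWM} has four properties. One
is (N). Two others, finding an element of $\langle Z\rangle\cap aC_e$ or
deciding that there is none, and finding generators of
$\langle Z\rangle\cap C_e$, together amount to (I), as noted in~\cite{LS}. The
remaining one, which we do not assume, is solvability of the uniform
membership problem in the edge groups. So Theorems~\ref{split}
and~\ref{member} below contain \cite[Theorems~5.8 and~5.13]{KWM}.
\end{rem}

Condition (I) lets us compute in $X$, one vertex at a time.

\begin{Lemma}\label{local}
Assume {\rm(I)}, and let a vertex $x=\gamma A_v$ of $X$ be given.
\begin{enumerate}
\item One can find the geodesic from $x$ to any given vertex. In particular,
equality of vertices is decidable.
\item Given $g\in G_x$, one can find $a\in A_v$ with $g=\gamma a\gamma^{-1}$.
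\item Given finitely many generators of a subgroup $H\le G_x$ and two edges
$\eps,\eps'$ with origin $x$, one can compute $H(\eps,\eps')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Taking $Z=\emptyset$ in (I), we can decide whether an element lies in $C_e$,
and then find its preimage in $A_e$ by a search. So paths can be reduced
effectively. By (X3) this gives (1), and reducing $\gamma^{-1}g\gamma$
gives~(2).

For (3), use (2) to regard $H$ as a subgroup of $A_v$. By (X3) we can find the
pairs $(e,aC_e)$ and $(e',bC_{e'})$ that correspond to $\eps$ and $\eps'$
in~(X2). If $e\ne e'$, the transporter is empty. If $e=e'$, it is
\[
H\cap aC_eb^{-1}=a\,\bigl(a^{-1}Ha\cap C_eb^{-1}a\bigr)\,a^{-1},
\]
which (I) computes.
\end{proof}

\begin{Theorem}\label{transport}
Assume {\rm(N)} and {\rm(I)}. There is an algorithm that takes a finite set
$S\subseteq G$ and two vertices or two edges $x,y$ of $X$, and computes
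$U(x,y)$ for $U=\langle S\rangle$.
\end{Theorem}

\begin{proof}
Construct the finite subtree $K$ spanned by $x_0$, $Sx_0$, $x$ and $y$. For
any given finite $F$ with $S\subseteq F\subseteq U$ we can build $\Gamma_F$
and compute all the sets $F(p,q)$, by Lemmas~\ref{local}(1) and~\ref{paths}.
We can also compute each $F(\eps,\eps')$. It is empty if $F(o(\eps),o(\eps'))$
is empty. If $F(o(\eps),o(\eps'))=Hc$, then $H$ fixes $o(\eps)$ and
\[
F(\eps,\eps')=H(\eps,c\eps')\,c,
\]
so Lemma~\ref{local}(3) applies.

An equality $\langle Z\rangle c=\langle Z'\rangle c'$ means that
$Z\subseteq\langle Z'\rangle$ and $Z'\cup\{c'c^{-1}\}\subseteq\langle
Z\rangle$. When it holds, a search confirms it. We therefore have a test that
halts exactly when $F$ is complete.

Run this test in parallel on $F_1,F_2,\dots$, where $F_n$ consists of the
words of length at most $n$ in $S^{\pm1}$. By (N) and
Proposition~\ref{exist}, one of the tests halts, say for $F$. By
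Proposition~\ref{key}, $U(x,y)$ is the set $F(x,y)$, which we have computed.
\end{proof}

\begin{Theorem}\label{split}
Assume {\rm(N)} and {\rm(I)}.
\begin{enumerate}
\item[(a)] Given a finite set $S\subseteq G$, one can compute the induced
splitting of $U=\langle S\rangle$. The output consists of the finite graph
$B$, the lifts and elements $g_d$ of Definition~\ref{induced}, finite
generating sets for the vertex and edge groups, and the boundary maps on
these generators.
\item[(b)] If finite presentations of finitely generated subgroups can be
computed in each $A_v$, then they can be computed in $G$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Let $K$ be the subtree spanned by $x_0$ and $Sx_0$. Then
$K\subseteq X_U$. The invariant subgraph $UK$ is connected, because $uK$ meets
$usK$ for $s\in S$, and so $X_U=UK$. Hence $B$ is obtained from $K$ by
identifying the vertices, and the edges, whose transporter is nonempty.
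Theorem~\ref{transport} tells us which these are.

It also lets us make the choices in Definition~\ref{induced}. Suppose that a
vertex $b$ has been lifted to $\tilde b$ and that $d$ is an edge with origin
$b$. Take an edge $\eps$ of $K$ above $d$ and an element
$c\in U(\tilde b,o(\eps))$. Then $c\eps$ is a lift of $d$ with origin
$\tilde b$. Starting at $x_0$, we lift in this way first $T$ and then the
remaining edges. The elements $g_d$ and generators of the groups
$U_{\tilde b}$ and $U_{\tilde d}$ are again supplied by transporters.

(b) By Lemma~\ref{local}(2), each $U_{\tilde b}$ is identified with a subgroup
of some $A_v$ with known generators, so we can find a finite presentation for
it. In~\eqref{pres} it suffices to let $u$ run over the generators of
$U_{\tilde d}$. A search expresses $\alpha_d(u)$ and $\omega_d(u)$ in the
generators of the vertex groups. The result is a finite presentation of $U$.
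\end{proof}

\begin{rem}
In~\cite{KWM} the splitting is recorded as a folded $\mathbb A$-graph. To put
our output in that form, write $\tilde b=\gamma_bA_v$, with $\gamma_b=1$ at
the base vertex, and label $b$ by $\gamma_b^{-1}U_{\tilde b}\gamma_b\le A_v$.
Label an edge $d$ from $b$ to $b'$ by a reduced form $aea'$ of
$\gamma_b^{-1}g_d\gamma_{b'}$. The two conditions for being folded then say
that distinct edges of $B$ come from distinct orbits, and that both ends of
$\tilde d$ determine the same edge group, namely $U_{\tilde d}$.
\end{rem}

\begin{Theorem}\label{member}
Assume {\rm(N)} and {\rm(I)}. If at least one vertex group or edge group of
$\mathbb A$ has solvable uniform membership problem, then so does $G$.
\end{Theorem}

\begin{proof}
Fix a vertex or edge $x$ of $X$ whose stabilizer $G_x$ is a copy of that
group. The identification is effective, by Lemma~\ref{local}(2) and, for an
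edge, a search. Given $U=\langle S\rangle$ and $g\in G$, compute
$U(x,g^{-1}x)$. If it is empty, then $g\notin U$. Otherwise it equals
$\langle Z\rangle c$, where $\langle Z\rangle=U\cap G_x$, $c\in U$ and
$gc^{-1}\in G_x$. Then $g\in U$ if and only if $gc^{-1}\in\langle Z\rangle$,
and this is an instance of the membership problem in $G_x$.
\end{proof}

It remains to check (I) for the vertex groups in Theorem~\ref{A}. We use the
following published results. Each concerns a single group $A$, and subgroups
are given by finite generating sets.

\begin{enumerate}
\item[(P)] Let $A$ be polycyclic-by-finite. Then one can decide membership in
a subgroup, find a finite presentation of a subgroup, and find generators for
the intersection of two subgroups~\cite{BCRS}. The product of two subgroups is
closed in the profinite topology of $A$~\cite{LW}.
\item[(H)] Let $A$ be word-hyperbolic. For a quasiconvex subgroup one can find
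a quasiconvexity constant, decide membership, and find a finite presentation;
see \cite[Proposition~4]{Ka} and \cite[Proposition~2.1(2)]{KW}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{A}]
Subgroups of polycyclic-by-finite groups are finitely generated, so (N) holds.
By (P) and (H), in every vertex group $A$ we can decide membership and compute
presentations of finitely generated subgroups. In view of
Theorems~\ref{split} and~\ref{member}, we only have to compute $H\cap Ca$ for
finitely generated subgroups $H,C\le A$ and $a\in A$.

Let $A$ be polycyclic-by-finite. The set $H\cap Ca$ is nonempty exactly when
$a\in CH$. Search simultaneously for a factorization $a=ch$ with $c\in C$,
$h\in H$, and for a finite quotient of $A$ that separates $a$ from $CH$. By
(P), one of the two is found. In the first case $H\cap Ca=(H\cap C)h$, and (P)
gives generators of $H\cap C$.

Let $A$ be locally quasiconvex hyperbolic. Here we use the standard product
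argument (compare~\cite{Sh}). Fix a Cayley graph of $A$ with $\delta$-slim
triangles, find a quasiconvexity constant $k$ for both $H$ and $C$, and put
$r=k+\delta+|a|$. Consider the finite labelled graph whose vertices are the
pairs $(Hb,Cb')$ with $|b|,|b'|\le r$. For each generator $\sigma$ it has an
edge labelled $\sigma$ from $(Hb,Cb')$ to $(Hb\sigma,Cb'\sigma)$ whenever both
pairs are vertices. We can build this graph, since membership in $H$ and $C$
is decidable.

The label of any path from $(H,C)$ to $(H,Ca)$ lies in $H\cap Ca$. Conversely,
let $g\in H\cap Ca$. A geodesic from $1$ to $g$ stays within $k$ of $H$. It
also stays within $r$ of $C$, as the triangle with vertices $1$,
$ga^{-1}\in C$ and $g$ shows. So a geodesic word for $g$ labels a path from
$(H,C)$ to $(H,Ca)$, and Lemma~\ref{paths} computes $H\cap Ca$.
\end{proof}

The extension of Mihailova's theorem given in~\cite{KWM} follows in the same
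way.

\begin{cor}
If the edge groups of $\mathbb A$ are finite and the vertex groups have
solvable uniform membership problem, then $G$ has solvable uniform membership
problem, and the conclusions of Theorem~\ref{split} hold.
\end{cor}

\begin{proof}
Condition (N) is clear. For (I), test each of the finitely many elements of
$C_ea$ for membership in $\langle Z\rangle$.
\end{proof}

\end{document}
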